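\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\TT}{\mathbb T}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}

\title[A short proof for the 3D Nernst-Planck-Boussinesq system]{A short proof of global existence and decay for the three-dimensional Nernst-Planck-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abdo, Hu and Lin that the Nernst-Planck-Boussinesq system on the three-dimensional torus has global weak solutions for large data. The proof uses a Fourier truncation of the velocity and the potential, one differential inequality, and one application of the Aubin-Lions lemma. It only needs the initial temperature in $L^2$, instead of $L^{3+\delta}$. The same inequality with a different weight shows that the solutions converge exponentially to equilibrium, without the size condition on the concentrations that was previously imposed.
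\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid diffuse, follow the flow, and drift along the electric field that they create. The field in turn exerts a force on the fluid. The standard description of this interaction couples the Nernst-Planck equations \cite{Rub} with the Navier-Stokes equations at a fixed temperature. If the temperature varies, the mobility of the ions varies with it, and differences in temperature and salt content produce buoyancy. Abdo, Hu and Lin \cite{AHL} introduced the Nernst-Planck-Boussinesq (NPB) system to include these effects, and they constructed its global weak solutions in three dimensions. The purpose of this paper is to give a simpler proof of their results.

\subsection{Nernst-Planck-Boussinesq system}

The unknowns are the concentrations $c_1,\dots,c_N\ge0$, the velocity $u$, and the absolute temperature $T>0$, all defined on $\TT^3=\mathbb R^3/\mathbb Z^3$. As in \cite{AHL}, all species have the same diffusivity $D$. The equations are
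\begin{subequations}\label{npb}
\begin{align}
&\pa_tc_i+u\cdot\na c_i-D\Delta c_i=Dq_i\na\cdot(\theta c_i\na\Psi),\qquad \theta=\frac1{RT},\\
&-\varepsilon\Delta\Psi=\rho=\sum_{i=1}^Nq_ic_i,\label{poisson}\\
&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=b\vec k-\rho\na\Psi,\qquad \na\cdot u=0,\\
&\pa_tT+u\cdot\na T-\kappa\Delta T=0.
\end{align}
\end{subequations}
Here $\Psi$ is the electric potential, $p$ is the pressure, $\vec k=(0,0,1)$, and $D,\varepsilon,\nu,\kappa,R>0$ and $q_i\in\mathbb R$ are constants. In the notation of \cite{AHL}, $q_i=eN_Az_i$ and $R=k_BN_A$, so that $q_i\theta=ez_i/(k_BT)$. The buoyancy is
\[
b=g\alpha_T(T-T_r)-g\alpha_S\sum_{i=1}^NM_i(c_i-\bar c_i),
\]
where $g,\alpha_T,\alpha_S,M_i$ are nonnegative constants, and $T_r$ and $\bar c_i$ are the spatial means of the initial temperature and concentrations.

For constant temperature and $b=0$, system \eqref{npb} is the Nernst-Planck-Navier-Stokes system. Its global weak solutions in three dimensions were constructed in \cite{JS,FS}, its two-dimensional theory was developed in \cite{BFS,CI}, and its long-time behavior on the torus was studied in \cite{AI}. For variable temperature, the closest work is \cite{AHL}. It proves global existence for \eqref{npb} when $T_0\in L^{3+\delta}$. It also proves exponential decay when $\alpha_S^2\max_i\bar c_i$ is small, and leaves the removal of this condition as an open problem. More recently, Abdo and Lin \cite{AL} proved global well-posedness for a two-dimensional model with thermodiffusion and different diffusivities, when the initial temperature is close to a constant. We know of no other proof of the results of \cite{AHL}.

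\subsection{Main challenges and the strategies}

The factor $\theta$ destroys the usual free energy identity. We take from \cite{AHL} the idea that repairs it: the balance of kinetic and electric energy dissipates the quantity $\sum_iq_i^2\int\theta c_i|\na\Psi|^2$, and this quantity controls the growth of the entropy. The Sobolev bound for the salinity in terms of $\|\na c_i\|_{L^1}$ is also from \cite{AHL}. We derive both below, and no result of \cite{AHL} is used. The argument differs from theirs in three ways.

\emph{Approximation.} In \cite{AHL} the nonlinearities are mollified, and the mollified system is solved by an iteration with its own compactness, regularity and uniqueness proofs. We instead keep finitely many Fourier modes of $u$ and $\Psi$. Conservation of mass then bounds these two functions in every norm. So $T$ and $c_i$ solve linear equations with controlled drifts, and global solvability follows at once. Truncating only some of the unknowns is a classical device. It has been applied to the velocity in electrodiffusion models in \cite{MW,HKL}.

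\emph{Compactness.} In \cite{AHL} one estimates $\pa_t\sqrt{c_i+1}$ and then proves the convergence of each nonlinear term by a separate decomposition. We replace all of this with one observation. The functions $\sqrt{c_i}$, $u$, $\na\Psi$ and $T$ are bounded in $L^{10/3}$ in space and time, and every nonlinear term is at most cubic in them, up to the bounded factor $\theta$. Since $3<10/3$, all these terms are uniformly integrable, and convergence almost everywhere is enough. In particular, the hypothesis $T_0\in L^{3+\delta}$ is not needed. Winkler \cite{Win} used space-time bounds of this kind for a chemotaxis-fluid system.

\emph{Decay.} At constant temperature and with equal diffusivities, the concentrations relax whatever the velocity is; see \cite{IS} for an $L^p$ version with two species. By an argument of Nash \cite{Nash}, the temperature in \eqref{npb} becomes uniformly close to a constant after a time that does not depend on $u$. From then on, the entropy can be given as large a weight as the salinity requires, which removes the size condition. The decay passes to the limit by Fatou's lemma, so the entropy convergence theorem of \cite{AHL} is not needed either.

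\subsection{Organization of the paper}
Section \ref{sec:main} fixes the notation and states the two theorems. Section \ref{sec:reg} solves the truncated system and proves the basic inequality. Existence is proved in Section \ref{sec:exist} and decay in Section \ref{sec:long}. Section \ref{sec:concl} contains closing comments.

\section{Main Results}\label{sec:main}

\subsection{Notations}
Integrals without a domain are over $\TT^3$, which has measure one. We write $\bar f=\int f$, $\langle f,h\rangle=\int f\cdot h$ and $\|f\|_r=\|f\|_{L^r(\TT^3)}$. The spaces $H$ and $V$ consist of the divergence-free vector fields of mean zero in $L^2$ and $H^1$, respectively. Potentials are normalized to have mean zero. Constants $C$ may depend on the parameters and the initial data. They do not depend on time or on the truncation index $n$, unless a subscript says so.

For $\mathcal T>0$ we set
\[
Q=(0,\mathcal T)\times\TT^3,\qquad \mathcal X=L^\infty(0,\mathcal T;L^2)\cap L^2(0,\mathcal T;H^1).
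\]
The Sobolev embedding $H^1\subset L^6$ and interpolation give $\|f\|_{10/3}^{10/3}\le C\|f\|_2^{4/3}\|f\|_{H^1}^2$ and $\|f\|_3^4\le C\|f\|_2^2\|f\|_{H^1}^2$. Hence we have the continuous embeddings
\begin{equation}\label{embed}
\mathcal X\subset L^{10/3}(Q),\qquad \mathcal X\subset L^4(0,\mathcal T;L^3).
\end{equation}

\subsection{Main results}
The first theorem concerns existence. The case $m=3+\delta$ is Theorem 2.1 of \cite{AHL}; we follow the numbering of the arXiv version.

\begin{thm}\label{thm:exist}
Let $2\le m<\infty$, $u_0\in H$, and $T_0\in L^m$ with $T_0\ge T^*$ for a constant $T^*>0$. Let $c_i(0)\ge0$ satisfy $c_i(0)\in L^1$, $c_i(0)\log c_i(0)\in L^1$ and $\sum_iq_i\bar c_i=0$. Assume that the potential $\Psi_0$ determined from $c_i(0)$ by \eqref{poisson} has $\na\Psi_0\in L^2$.

Then there are functions $c_i\ge0$, $u$, $T\ge T^*$ and $\Psi$ on $(0,\infty)\times\TT^3$ that satisfy \eqref{poisson} and have the following properties for every $\mathcal T>0$. First, $\sqrt{c_i},\na\Psi\in\mathcal X$ and
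\begin{equation}\label{reg}
\begin{gathered}
u\in L^\infty(0,\mathcal T;H)\cap L^2(0,\mathcal T;V),\qquad T\in L^\infty(0,\mathcal T;L^m)\cap L^2(0,\mathcal T;H^1),\\
c_i\in L^\infty(0,\mathcal T;L^1)\cap L^2(0,\mathcal T;L^{3/2})\cap L^{4/3}(0,\mathcal T;W^{1,6/5}).
\end{gathered}
\end{equation}
Second, for all scalar $\phi$ and divergence-free $\varphi$ in $C^\infty([0,\mathcal T]\times\TT^3)$ that vanish at $t=\mathcal T$,
\begin{align}
\int_0^{\mathcal T}\Big(-\langle c_i,\pa_t\phi\rangle+\langle D\na c_i+Dq_i\theta c_i\na\Psi-c_iu,\na\phi\rangle\Big)dt&=\langle c_i(0),\phi(0)\rangle,\label{weak1}\\
\int_0^{\mathcal T}\Big(-\langle u,\pa_t\varphi\rangle+\langle\nu\na u-u\otimes u,\na\varphi\rangle-\langle b\vec k-\rho\na\Psi,\varphi\rangle\Big)dt&=\langle u_0,\varphi(0)\rangle,\label{weak2}\\
\int_0^{\mathcal T}\Big(-\langle T,\pa_t\phi\rangle+\langle\kappa\na T-Tu,\na\phi\rangle\Big)dt&=\langle T_0,\phi(0)\rangle.\label{weak3}
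\end{align}
\end{thm}

The second theorem gives the conclusions of \cite[Theorem 2.2]{AHL} with no condition on $\bar c_i$.

\begin{thm}\label{thm:decay}
The solution constructed in Theorem \ref{thm:exist} satisfies, for almost every $t>0$,
\[
\|u(t)\|_2^2+\|\na\Psi(t)\|_2^2+\|T(t)-T_r\|_2^2+\sum_{i=1}^N\Big(\|c_i(t)-\bar c_i\|_1^2+\int c_i(t)\log\frac{c_i(t)}{\bar c_i}\Big)\le Ce^{-\gamma t},
\]
where $\gamma>0$ depends only on $\nu$, $D$ and $\kappa$.
\end{thm}

\begin{rem}
As in \cite{AHL}, the decay is asserted for the constructed solutions, not for every weak solution. If $\bar c_i=0$, we take $c_i\equiv0$, with zero entropy, and omit this species. From now on $\bar c_i>0$ for all $i$.
\end{rem}

\section{Regularization Scheme}\label{sec:reg}

\subsection{The truncated NPB system}
Let $P_n$ be the projection onto the Fourier modes $|k|\le n$. Let $\Pi_n$ be $P_n$ followed by the Leray projection, which acts as the identity on constants. The two operators are Fourier multipliers of norm one on every $H^s$. For fixed $n$, they map $L^1$ boundedly into every $H^s$. For $n\ge1$ we look for $(c_i,u,T)$, with $u=\Pi_nu$, such that
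\begin{subequations}\label{app}
\begin{align}
&\pa_tc_i-D\Delta c_i=-\na\cdot(c_iw_i),\qquad w_i=u-Dq_i\theta\na\Psi,\label{app1}\\
&-\varepsilon\Delta\Psi=P_n\rho,\label{app2}\\
&\pa_tu-\nu\Delta u=\Pi_n\big(b\vec k-\rho\na\Psi-u\cdot\na u\big),\label{app3}\\
&\pa_tT-\kappa\Delta T=-\na\cdot(Tu),\label{app4}
\end{align}
\end{subequations}
with $\theta$, $\rho$ and $b$ defined as before. The initial values are $e^{\Delta/n}c_i(0)$, $P_nu_0$ and $e^{\Delta/n}T_0$. They are smooth and have the same means as the original data. Since the heat kernel is positive, $e^{\Delta/n}c_i(0)>0$ and $e^{\Delta/n}T_0\ge T^*$. We do not display the dependence of the solution on $n$ in this section.

\begin{prop}\label{prop:app}
System \eqref{app} has a solution in $C([0,\infty);H^4)\cap C^1([0,\infty);H^2)$. It satisfies $c_i>0$ and $T\ge T^*$, and the means of $c_i$, $u$ and $T$ are $\bar c_i$, $0$ and $T_r$ at all times.
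\end{prop}

\begin{proof}
\noindent{\bf Step 1. Local solution.}
If $\mu\in\{D,\nu,\kappa\}$ and $\pa_tf-\mu\Delta f=G$, then Duhamel's formula and the Cauchy-Schwarz inequality, applied to each Fourier mode, give
\begin{equation}\label{heat}
\|f(t)\|_{H^4}^2\le2\|f(0)\|_{H^4}^2+C(1+t)\int_0^t\|G\|_{H^3}^2\,ds.
\end{equation}
For the moment, replace $\theta$ by $\Theta(T)$, where $\Theta\in C^\infty(\mathbb R)$ and $\Theta(s)=1/(Rs)$ for $s\ge T^*$. Also replace $\rho$ by $\rho-\bar\rho$ in \eqref{app2}, so that $\Psi$ is a linear function of $(c_i)$. The space $H^4$ is an algebra, and composition with $\Theta$ is Lipschitz on its bounded sets. So the right-hand sides of \eqref{app1}, \eqref{app3} and \eqref{app4} define a map from $H^4$ to $H^3$ that is Lipschitz on bounded sets.

By \eqref{heat}, the contraction principle gives a solution on an interval whose length depends only on $n$ and the $H^4$ norm of the data. It extends to a maximal interval $[0,t_*)$, and its $H^4$ norm is unbounded if $t_*<\infty$. The solution lies in $C_tH^4\cap C^1_tH^2$, so it is classical.

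The maximum principle gives $T\ge T^*$ and $c_i>0$. The means of $c_i$ and $T$ are conserved, so $\bar\rho=\bar b=0$. Thus the two replacements have no effect. Finally, $\int\rho\na\Psi=\int(P_n\rho)\na\Psi=-\varepsilon\int\Delta\Psi\,\na\Psi=0$, so $\bar u=0$.

\smallskip
\noindent{\bf Step 2. Continuation.}
Suppose that $t_*<\infty$. Positivity and the conservation of the means give $\|\rho\|_1+\|b\|_1\le C$. Therefore
\[
\|\Psi\|_{H^5}+\|\Pi_n(b\vec k-\rho\na\Psi)\|_2\le C_n .
\]
Testing \eqref{app3} with $u$ gives $\frac d{dt}\|u\|_2^2\le C_n\|u\|_2$. So $u=\Pi_nu$ is bounded on $[0,t_*)$ in $L^2$, and hence in $H^4$. Now use \eqref{heat}, the bound $\|\na\cdot(fw)\|_{H^3}\le C\|w\|_{H^4}\|f\|_{H^4}$, and Gr\"onwall's inequality. With $(f,w)=(T,u)$, they bound $T$ in $H^4$, and with it $\theta$ and $w_i$. With $(f,w)=(c_i,w_i)$, they then bound $c_i$ in $H^4$. This is a contradiction.
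\end{proof}

\subsection{Uniform estimates}
Testing \eqref{app4} with $T^{m-1}$, $T$ and $T-T_r$, and using the Poincar\'e inequality, we obtain
\begin{equation}\label{temp}
\|T(t)\|_m\le\|T_0\|_m,\qquad 2\kappa\int_0^\infty\|\na T\|_2^2\,dt\le\|T_0\|_2^2,\qquad\|T(t)-T_r\|_2^2\le Ce^{-8\pi^2\kappa t}.
\end{equation}
We introduce the energy, the entropy and the Fisher information,
\[
K=\frac12\|u\|_2^2+\frac\varepsilon2\|\na\Psi\|_2^2,\qquad
E=\sum_i\int\Big(c_i\log\frac{c_i}{\bar c_i}-c_i+\bar c_i\Big),\qquad
I=\sum_i\int\frac{|\na c_i|^2}{c_i}.
\]
The integrand of $E$ is a nonnegative convex function of $c_i$, and $I=4\sum_i\|\na\sqrt{c_i}\|_2^2$. Both theorems rest on the next inequality.

\begin{prop}\label{prop:key}
There is a constant $C_1>0$ with the following property. Let $\lambda>0$ and $a\ge0$ be constants. At every time at which
\begin{equation}\label{cond}
\lambda(\theta-a)^2\le2\theta\quad\text{on }\TT^3,
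\end{equation}
we have
\begin{equation}\label{key}
\frac d{dt}(K+\lambda E)+\frac\nu2\|\na u\|_2^2+D\varepsilon\|\Delta\Psi\|_2^2+\frac{\lambda D}2I\le C_1\Big(\|T-T_r\|_2^2+\min\{I,\sqrt I\}\Big).
\end{equation}
\end{prop}

\begin{proof}
Put $J=\sum_iq_i^2\int\theta c_i|\na\Psi|^2$. Because $\Psi=P_n\Psi$, we may replace $\rho$ by $P_n\rho=-\varepsilon\Delta\Psi$ whenever it is integrated against $\Psi$ or a derivative of $\Psi$. In particular,
\begin{equation}\label{sign}
\int\Psi\,\pa_t\rho=\frac\varepsilon2\frac d{dt}\|\na\Psi\|_2^2,\qquad\int\na\rho\cdot\na\Psi=\varepsilon\|\Delta\Psi\|_2^2\ge0 .
\end{equation}

\noindent{\bf Step 1. Energy.}
Test \eqref{app1} with $q_i\Psi$, sum over $i$, and add \eqref{app3} tested with $u$. The two terms $\int\rho u\cdot\na\Psi$ cancel, and \eqref{sign} gives
\begin{equation}\label{energy}
K'+\nu\|\na u\|_2^2+D\varepsilon\|\Delta\Psi\|_2^2+DJ=\int bu_3\le\|b\|_{6/5}\|u\|_6\le\frac\nu2\|\na u\|_2^2+C\|b\|_{6/5}^2 .
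\end{equation}
The Sobolev-Poincar\'e and Cauchy-Schwarz inequalities give
\[
\|c_i-\bar c_i\|_1\le\|c_i-\bar c_i\|_{3/2}\le C\|\na c_i\|_1\le C\sqrt{\bar c_iI}.
\]
We also have $\|c_i-\bar c_i\|_1\le2\bar c_i$. Since $\|f\|_{6/5}^2\le\|f\|_1\|f\|_{3/2}$, it follows that
\begin{equation}\label{buoy}
\|b\|_{6/5}^2\le C\big(\|T-T_r\|_2^2+\min\{I,\sqrt I\}\big).
\end{equation}

\noindent{\bf Step 2. Entropy.}
Test \eqref{app1} with $\log c_i$ and sum over $i$. Using \eqref{sign} and $a\ge0$, and then Young's inequality, we find
\begin{align*}
E'+DI=-D\int\theta\,\na\rho\cdot\na\Psi&\le-D\sum_iq_i\int(\theta-a)\na c_i\cdot\na\Psi\\
&\le\frac D2I+\frac D2\sum_iq_i^2\int(\theta-a)^2c_i|\na\Psi|^2 .
\end{align*}
Under \eqref{cond}, this gives $\lambda E'+\frac{\lambda D}2I\le DJ$. Add this inequality to \eqref{energy} and use \eqref{buoy}.
\end{proof}

\begin{cor}\label{cor:bounds}
We have $K(t)+E(t)\le C(1+t)$. For every $\mathcal T>0$, the functions $\sqrt{c_i}$, $u$, $\na\Psi$ and $T$ are bounded in $\mathcal X$, uniformly in $n$.
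\end{cor}

\begin{proof}
The initial velocity and field are $P_nu_0$ and $P_ne^{\Delta/n}\na\Psi_0$, so $K(0)\le C$. By Jensen's inequality, $e^{\Delta/n}$ does not increase the integral of a convex function, so $E(0)\le C$. Since $T\ge T^*$, condition \eqref{cond} holds at all times with $a=0$ and $\lambda=2RT^*$. By \eqref{temp} and Young's inequality, the right-hand side of \eqref{key} is at most $C+\frac{\lambda D}4I$. Integration gives
\[
K(t)+E(t)+\int_0^t\big(\|\na u\|_2^2+\|\Delta\Psi\|_2^2+I\big)\,ds\le C(1+t).
\]
Together with $\|\sqrt{c_i}\|_2^2=\bar c_i$ and \eqref{temp}, this proves the claim.
\end{proof}

\section{Existence of Global Weak Solutions}\label{sec:exist}

We use the Aubin-Lions lemma in the following form \cite[Corollary 4]{Simon}. Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact and the second continuous, and let $1\le r<\infty$. A sequence that is bounded in $L^r(0,\mathcal T;X)$, and whose time derivatives are bounded in $L^1(0,\mathcal T;Y)$, is relatively compact in $L^r(0,\mathcal T;B)$.

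\begin{proof}[Proof of Theorem \ref{thm:exist}]
Write $(c_i^n,u^n,T^n,\Psi^n)$ for the solution of \eqref{app}, and let $r=10/9$.

\smallskip
\noindent{\bf Step 1. Bounds of the nonlinear terms.}
By Corollary \ref{cor:bounds} and \eqref{embed}, any product of at most three of the functions $\sqrt{c_i^n}$, $u^n$, $\na\Psi^n$, $T^n$ is bounded in $L^r(Q)$. Since $0<\theta^n\le1/(RT^*)$, the terms
\begin{equation}\label{terms}
c_i^nu^n,\qquad\theta^nc_i^n\na\Psi^n,\qquad u^n\otimes u^n,\qquad\rho^n\na\Psi^n,\qquad T^nu^n,\qquad b^n
\end{equation}
are all bounded in $L^r(Q)$. Also, $\na c_i^n=2\sqrt{c_i^n}\,\na\sqrt{c_i^n}$ is bounded in $L^{5/4}(Q)\subset L^r(Q)$.

\smallskip
\noindent{\bf Step 2. Compactness.}
It follows that $W^n=(c_1^n,\dots,c_N^n,u^n,T^n,\na\Psi^n)$ is bounded in $L^r(0,\mathcal T;W^{1,r})$. Since $L^r\subset H^{-2}$, the equations \eqref{app} and Step 1 bound $\pa_tW^n$ in $L^r(0,\mathcal T;H^{-3})$. For the last component we use $\varepsilon\pa_t\na\Psi^n=\na(-\Delta)^{-1}P_n\pa_t\rho^n$.

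Apply the Aubin-Lions lemma to $W^{1,r}\subset L^r\subset H^{-3}$, and diagonalize over $\mathcal T\in\mathbb N$. Along a subsequence, $W^n$ converges almost everywhere and in $L^r(Q)$ for every $\mathcal T$, and $\na W^n$ converges weakly in $L^r(Q)$. The last component of the limit is a gradient, so we write the limit as $(c_1,\dots,c_N,u,T,\na\Psi)$.

The limit inherits the inequalities $c_i\ge0$ and $T\ge T^*$, the condition $\na\cdot u=0$, the values of the means, and the bound in $L^\infty(0,\mathcal T;L^m)$ for $T$. By weak compactness, $\sqrt{c_i}$, $u$, $\na\Psi$ and $T$ belong to $\mathcal X$. Then $\sqrt{c_i}\in L^4(0,\mathcal T;L^3)$ by \eqref{embed}, and H\"older's inequality gives
\[
c_i\in L^2(0,\mathcal T;L^{3/2}),\qquad\na c_i=2\sqrt{c_i}\,\na\sqrt{c_i}\in L^{4/3}(0,\mathcal T;L^{6/5}).
\]
This proves \eqref{reg}.

\smallskip
\noindent{\bf Step 3. Passage to the limit.}
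Since $T^n\ge T^*$, we have $\theta^n\to\theta$ almost everywhere. So each term in \eqref{terms} converges almost everywhere to the corresponding term for the limit. It is also bounded in $L^r(Q)$ with $r>1$, so it converges in $L^1(Q)$ by Vitali's theorem.

The approximate solutions satisfy \eqref{weak1}--\eqref{weak3} with their own initial values and with $P_n\varphi$ in place of $\varphi$. The initial values converge in $L^1$, and $P_n\varphi\to\varphi$ in $C^1([0,\mathcal T]\times\TT^3)$. Letting $n\to\infty$ gives \eqref{weak1}--\eqref{weak3}. Passing to the limit in each Fourier mode of \eqref{app2} gives \eqref{poisson}.
\end{proof}

\section{Long-time Dynamics}\label{sec:long}

\subsection{Uniform decay of the temperature}
We need the decay of the temperature in $L^\infty$. This is a known consequence of Nash's method \cite{Nash}; see \cite[Lemma 5.6]{CKRZ}. We include the proof.

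\begin{prop}\label{prop:nash}
The solution of \eqref{app} satisfies $\|T(t)-T_r\|_\infty\le Ce^{-4\pi^2\kappa t}$ for $t\ge1$.
\end{prop}

\begin{proof}
Fix $t\ge1$ and a smooth $h$ with $\|h\|_1\le1$. Let $f(s)$, $0\le s\le1$, solve
\[
\pa_sf-u(t-s)\cdot\na f=\kappa\Delta f,\qquad f(0)=h-\bar h .
\]
Then $\bar f=0$. The evolution preserves positivity and integrals, so $\|f(s)\|_1\le2$. Consequently
\[
\|f\|_2\le\|f\|_1^{2/5}\|f\|_6^{3/5}\le C\|\na f\|_2^{3/5}.
\]
So $y=\|f\|_2^2$ satisfies $y'=-2\kappa\|\na f\|_2^2\le-y^{5/3}/C$. This gives $y(1)\le C$, whatever the value of $y(0)$. Integration by parts shows that $\langle f(s),T(t-s)-T_r\rangle$ does not depend on $s$. Hence
\[
\langle h,T(t)-T_r\rangle=\langle f(1),T(t-1)-T_r\rangle\le C\|T(t-1)-T_r\|_2 .
\]
Take the supremum over $h$ and use \eqref{temp}.
\end{proof}

\subsection{Long-time dynamics}
As in \cite{AHL}, we conclude with two classical inequalities. The logarithmic Sobolev inequality \cite[Chapter 5]{BGL} gives an absolute constant $C_0$ such that $\int f\log(f/\bar f)\le C_0\int|\na f|^2/f$ for all positive $f\in C^1(\TT^3)$. Pinsker's inequality \cite{Tsy} states that $\|f-\bar f\|_1^2\le2\bar f\int f\log(f/\bar f)$ for all nonnegative $f\in L^1$.

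\begin{proof}[Proof of Theorem \ref{thm:decay}]
Consider first the solution of \eqref{app}. Take $a=1/(RT_r)$ and $\lambda=4C_1/D$. Then
\[
\frac{(\theta-a)^2}{\theta}=\frac{(T-T_r)^2}{RTT_r^2}\le\frac{\|T-T_r\|_\infty^2}{RT^*T_r^2}.
\]
By Proposition \ref{prop:nash}, there is a time $t_0$, independent of $n$, such that \eqref{cond} holds for all $t\ge t_0$. Put $Y=K+\lambda E$. Since $C_1\min\{I,\sqrt I\}\le\frac{\lambda D}4I$, inequalities \eqref{key} and \eqref{temp} give
\[
Y'+\frac\nu2\|\na u\|_2^2+D\varepsilon\|\Delta\Psi\|_2^2+\frac{\lambda D}4I\le Ce^{-8\pi^2\kappa t},\qquad t\ge t_0 .
\]
Let $\gamma=\min\{4\pi^2\nu,\,8\pi^2D,\,D/(4C_0),\,4\pi^2\kappa\}$. The Poincar\'e inequality and the bound $E\le C_0I$ yield $Y'+\gamma Y\le Ce^{-2\gamma t}$ for $t\ge t_0$. By Corollary \ref{cor:bounds}, $Y\le C$ on $[0,t_0]$. Using \eqref{temp} once more, we obtain
\[
Y(t)+\|T(t)-T_r\|_2^2\le Ce^{-\gamma t}\qquad\text{for all }t\ge0\text{ and all }n .
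\]
The left-hand side is the integral of a nonnegative continuous function of $W^n(t,x)$. For almost every $t$, the subsequence $W^n(t,\cdot)$ of Section \ref{sec:exist} converges almost everywhere on $\TT^3$. By Fatou's lemma, the limit satisfies the same bound. Since $\int c_i(t)=\bar c_i$, Pinsker's inequality gives the remaining estimate for $\|c_i(t)-\bar c_i\|_1$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Existence and decay are the cases $a=0$ and $a=1/(RT_r)$ of Proposition \ref{prop:key}. The initial data affect the waiting time $t_0$ and the constant in Theorem \ref{thm:decay}, but not the rate. This answers, for the solutions constructed here, the question in \cite[Section 6]{AHL} about long-time behavior with large concentrations.

The other two questions raised there, on different diffusivities and on domains with boundary, are not addressed by our argument. Equal diffusivities are used in both steps of Proposition \ref{prop:key}, where they turn the sums over the species into expressions in $\rho$, to which \eqref{sign} applies.

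\end{document}
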